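\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hc}{\mathring h}
\newcommand{\ac}{\mathring a}

\title[Stable CMC spheres at the critical rate of decay]{Global uniqueness of large stable CMC spheres at the critical rate of decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the leaves of the canonical foliation are the only large, embedded stable constant mean curvature surfaces in a scalar-flat Riemannian $3$-manifold that differs from Schwarzschild of mass $m>0$ by at most $\varepsilon m/|x|$. Here $\varepsilon>0$ is universal. The statement is false with a large constant in place of $\varepsilon$. The main step needs no comparison with Schwarzschild. It shows that slowly diverging outlying spheres produce a plane at infinity that is flat and totally geodesic to leading order.
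\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the rate at which an initial data set has to approach Schwarzschild for its large stable constant mean curvature surfaces to be unique. We begin with the setting and with earlier work.

Let $(M,g)$ be a smooth, connected, complete Riemannian $3$-manifold with scalar curvature $R$. We call it \textsl{$C^\ell$-asymptotically flat of rate $q>1/2$} if the complement of a compact set is diffeomorphic to $\{x\in\R^3:|x|>1/2\}$ and, in this chart,
\[
\partial_I(g-\bar g)=O(|x|^{-q-|I|})\qquad\text{for } |I|\le \ell .
\]
Here and below, a bar marks Euclidean quantities. We write $B_r$ for the region bounded by $\{|x|=r\}$ and
\[
g_m=\Big(1+\frac{m}{2|x|}\Big)^4\bar g
\]
for the Schwarzschild metric. We say that $(M,g)$ has \textsl{horizon boundary} if $\partial M$ is empty or minimal and there are no other closed minimal surfaces.

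All surfaces are embedded. Let $\Sigma$ be a connected, closed surface with outward unit normal $\nu$, second fundamental form $h$, and constant mean curvature $H=\tr h$. It is \textsl{stable} if
\begin{equation}\label{eq:stab}
\mathcal I(u,u)=\int_\Sigma |\nabla u|^2-P u^2\ge0 \quad\text{whenever}\quad \int_\Sigma u=0,\qquad\text{where } P=|h|^2+\Ric(\nu,\nu).
\end{equation}
It is \textsl{outlying} if it bounds a compact region disjoint from $B_1$. We let $r_0(\Sigma)=\min_\Sigma|x|$ for surfaces in the chart, and we denote the trace-free part of $h$ by $\hc$.

When $g=g_m+O(|x|^{-2})$ with $m>0$, G.~Huisken and S.-T.~Yau \cite{HY} constructed the \textsl{canonical foliation} of the end by stable constant mean curvature spheres. J.~Qing and G.~Tian \cite{QT} proved that its leaves are the only such spheres that enclose a large ball. Both results have been extended to general asymptotics, in work of L.-H.~Huang \cite{Huang}, S.~Ma \cite{Ma}, Ch.~Nerz \cite{Nerz}, and M.~Eichmair and T.~Koerber \cite{EK}. Surfaces that meet a fixed compact set were treated for general asymptotics by A.~Carlotto, O.~Chodosh, and M.~Eichmair \cite{CCE}.

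The results on outlying surfaces \cite{BE,CEfar,CE,EKW}, on the other hand, assume that $g=g_m+O(|x|^{-2})$. They culminate in the theorem of O.~Chodosh and M.~Eichmair \cite{CE}: if this expansion holds in $C^5$, if $R=0$, and if $(M,g)$ has horizon boundary, then \textsl{every} large stable constant mean curvature surface is a leaf of the canonical foliation. The examples of A.~Carlotto and R.~Schoen \cite{CS}, which contain a Euclidean half-space, show that asymptotic flatness alone is not enough.

Our first result allows perturbations of the same order as the mass term.

\begin{theorem}\label{thm:global}
There is a constant $\varepsilon>0$ with the following property. Let $(M,g)$ be $C^3$-asymptotically flat with horizon boundary and $R\ge0$. Suppose that there are $m>0$ and $C_0>0$ such that, outside a compact set,
\begin{gather}
|\partial_I(g-g_m)|\le \varepsilon\, m\,|x|^{-1-|I|}\qquad\text{for } |I|\le3, \label{eq:close}\\
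R\le m^2|x|^{-4}\qquad\text{and}\qquad x^i\partial_iR+2R+|x|^{1/2}|\partial R|\le C_0|x|^{-6}. \label{eq:R}
\end{gather}
Then every connected, closed stable constant mean curvature surface of sufficiently large area is a leaf of the canonical foliation.
\end{theorem}

Condition \eqref{eq:R} is void if $R=0$, so Theorem \ref{thm:global} contains the main theorem of \cite{CE}. It also holds if $R=O(|x|^{-6})$ in $C^1$, and if $R=f(x/|x|)\,|x|^{-4}+O(|x|^{-5})$ in $C^1$ with $0<f<m^2$. Some condition beyond $R\ge0$ is necessary by \cite{CEfar}. Radial monotonicity of $|x|^2R$ has been used before in \cite{EKW}.

The main ingredient of the proof concerns \textsl{slow divergence}, that is, $r_0H\to0$. It holds for all rates of decay and does not involve the mass.

\begin{theorem}\label{thm:slow}
Let $g$ be a metric on $\{|x|>1/2\}$ that is $C^3$-asymptotically flat of rate $q\in(1/2,1]$. Let $\Sigma_k=\partial\Omega_k$ be outlying stable constant mean curvature spheres with
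\[
\area(\Sigma_k)\to\infty,\qquad r_0(\Sigma_k)\to\infty,\qquad r_0(\Sigma_k)H(\Sigma_k)\to0 .
\]
Suppose that $0\le R\le C|x|^{-2-2q}$ on $\bigcup_k\Omega_k$. Then
\[
r_0(\Sigma_k)^{2q}\int_{\Sigma_k}\big(|\hc|^2+R\big)\to0\qquad\text{and}\qquad r_0(\Sigma_k)^{2+q}\,\sup_{\Sigma_k}|\Ric(\nu,\,\cdot\,)|\to0 .
\]
\end{theorem}

The powers of $r_0$ are the natural ones for a metric of rate $q$. Thus the plane to which the spheres converge on the scale $r_0$ is flat and totally geodesic to leading order. This is the counterpart at infinity of the obstruction found in \cite{CCE}; see Theorem \ref{thm:CCE}. A single open condition on the curvature removes both obstructions.

\begin{corollary}\label{cor:dich}
Let $(M,g)$ be $C^3$-asymptotically flat of rate $1$ with horizon boundary and $0\le R=O(|x|^{-4})$. Suppose that, for some $c>0$, all eigenvalues of $\Ric$ have absolute value at least $c|x|^{-3}$ outside a compact set. Then there is $\eta>0$ such that every connected, closed stable constant mean curvature surface of sufficiently large area is either a leaf of the canonical foliation or an outlying sphere with $r_0H\ge\eta$.
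\end{corollary}

The rate in \eqref{eq:close} is optimal.

\begin{theorem}\label{thm:example}
There is a complete scalar-flat metric $g$ on $\R^3$, with mass $m>0$ and without closed minimal surfaces, such that
\[
\partial_I(g-g_m)=O(|x|^{-1-|I|})\qquad\text{for all } I,
\]
and which contains outlying stable constant mean curvature spheres of arbitrarily large area.
\end{theorem}

Vacuum data of rate $1$ that are Euclidean outside a cone have been constructed by Y.~Mao and Z.~Tao \cite{MT}. Our example is elementary and works differently: each sphere is held in place by a weak gravitational wave that it encloses.

These results locate the threshold only up to the value of the constant. We do not compute $\varepsilon$, and we do not obtain a necessary and sufficient condition for uniqueness among all metrics of rate $1$.

We now outline the proof of Theorem \ref{thm:slow}. The idea of ruling out slow divergence by means of the estimate of D.~Christodoulou and S.-T.~Yau \cite{CY} is due to \cite{CE}. There, the conformal flatness of Schwarzschild is used to isolate a favorable term of size $m^2r_0^{-2}$. This term is then protected using inverse mean curvature flow and a form of the Minkowski inequality. (See \cite{LL,FM} for the recent proofs of that inequality without convexity.) A perturbation of size $|x|^{-1}$ contributes errors of size $r_0^{-1}$ to this computation, which overwhelm the favorable term.

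We work with the Einstein tensor $G=\Ric-\frac12Rg$ instead. The Christodoulou--Yau estimate reads
\[
\frac23\int_\Sigma|\hc|^2+\frac16\int_\Sigma R\le-\int_\Sigma G(\nu,\nu).
\]
Since $\Sigma$ is outlying, the Pohozaev identity of R.~Schoen \cite{Schoen} cancels all linear terms on the right at once; see \cite{LMS} for a related use of this identity. What remains is quadratic and concentrates on the scale $r_0$. A computation on a half-space shows that it equals $\frac12\int|\hc|^2$ in the limit, whatever the metric. Since $\frac12<\frac23$, the limit is umbilic. The test functions in the Christodoulou--Yau estimate are then almost in the kernel of $\mathcal I$. This forces $\Ric(\nu,\nu)$ to be subharmonic on the limiting plane, and hence to vanish.

\section{Preliminary estimates for far-out spheres}

The following facts are proved in Propositions 2.1--2.3 and Appendix B of \cite{CE}. They require no assumption on the scalar curvature.

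\begin{lemma}\label{lem:prelim}
Let $g$ be $C^3$-asymptotically flat of rate $q>1/2$. Let $\Sigma_k$ be connected, closed stable constant mean curvature surfaces with $r_0(\Sigma_k)\to\infty$ and $\area(\Sigma_k)\to\infty$. For large $k$, the surface $\Sigma_k$ is a sphere. Moreover, $H^2\area(\Sigma_k)\to16\pi$ and $\int_{\Sigma_k}|\hc|^2\to0$. Let $\lambda=2/H$. After passing to a subsequence, the following holds.
\begin{enumerate}
\item If $r_0H\to0$, then
\begin{equation}\label{eq:basic}
|x||h|\le C,\qquad |x||h-\bar h|\le C|x|^{-q},\qquad \area(\Sigma_k\cap B_r)\le Cr^2,
\end{equation}
and $\lambda^{-1}\Sigma_k$ converges to a unit sphere through the origin, in $C^2_{\mathrm{loc}}(\R^3\setminus\{0\})$ and with multiplicity one.
\item If $\liminf r_0H>0$, then a translate of $\lambda^{-1}\Sigma_k$ converges to the unit sphere in $C^2$.
\end{enumerate}
\end{lemma}

We need the Christodoulou--Yau estimate together with its proof. Let $\Sigma$ be a stable constant mean curvature sphere with Gauss curvature $K$. By Hersch's lemma, there is a conformal diffeomorphism $F:\Sigma\to S^2\subset\R^3$ with $\int_\Sigma F=0$. Let $p=|\nabla F|^2$. Then
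\begin{equation}\label{eq:p}
\Delta F=-pF,\qquad \int_\Sigma p=8\pi,\qquad \Delta\log p=2K-p .
\end{equation}
The Gauss equation gives
\begin{equation}\label{eq:gauss}
P-2K=2|\hc|^2+3G(\nu,\nu)+\tfrac12R .
\end{equation}
By \eqref{eq:stab} and the Gauss--Bonnet formula,
\begin{equation}\label{eq:CY}
0\le\frac13\sum_{i=1}^3\mathcal I(F_i,F_i)=-\int_\Sigma G(\nu,\nu)-\frac23\int_\Sigma|\hc|^2-\frac16\int_\Sigma R .
\end{equation}

\section{Proof of Theorem \ref{thm:global}}

In addition to Theorem \ref{thm:slow}, we use the following result. It is proved in Section \ref{sec:far}.

\begin{proposition}\label{prop:far}
For every $\eta>0$ there is $\varepsilon(\eta)>0$ with the following property. Suppose that $R\ge0$ and that \eqref{eq:close} and \eqref{eq:R} hold with $\varepsilon=\varepsilon(\eta)$. Then there is no sequence of outlying stable constant mean curvature spheres with $\area\to\infty$, $r_0\to\infty$, and $r_0H\ge\eta$.
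\end{proposition}

\begin{proof}[Proof of Corollary \ref{cor:dich}]
Along a flat, totally geodesic plane on which $R=0$, the equations of Gauss and Codazzi give $\Ric(\nu,\cdot)=0$. A properly embedded plane is unbounded, so $(M,g)$ contains no such plane. Since $g$ is not flat, its mass is positive \cite{SY}.

Let $\Sigma_k$ be connected, closed stable constant mean curvature surfaces with $\area(\Sigma_k)\to\infty$. By Theorem \ref{thm:CCE}, we have $r_0(\Sigma_k)\to\infty$. By Lemma \ref{lem:prelim}, the surfaces are spheres for large $k$. Those that are not outlying are leaves of the canonical foliation for large $k$, by Theorem \ref{thm:EK}. At a point of $\Sigma_k$ closest to the origin, $|\Ric(\nu,\cdot)|\ge c\,r_0^{-3}$. By Theorem \ref{thm:slow}, no subsequence of outlying spheres has $r_0H\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By scaling, we may take $m=1$. This changes the coefficient $|x|^{1/2}$ in \eqref{eq:R} by a constant factor, which plays no role below. The Ricci eigenvalues of $g_1$ are asymptotic to $-2|x|^{-3}$, $|x|^{-3}$, and $|x|^{-3}$. Fix $\varepsilon_0>0$ such that \eqref{eq:close} with $\varepsilon=\varepsilon_0$ implies that those of $g$ have absolute value at least $\frac12|x|^{-3}$ outside a compact set. Corollary \ref{cor:dich} then applies.

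We claim that its constant $\eta$ can be chosen independently of $g$. Otherwise, for each $k$ there is such a metric $g^{(k)}$ that has outlying stable constant mean curvature spheres with $r_0H<1/k$ and with arbitrarily large $r_0$ and area. Choose one such sphere $\Sigma_k$ for each $k$, inductively, with $\area(\Sigma_k)\ge k$. We arrange that the annuli
\[
\{r_0(\Sigma_k)/4\le|x|\le4\max\nolimits_{\Sigma_k}|x|\}
\]
are disjoint, and that on the $k$-th annulus $g^{(k)}$ satisfies \eqref{eq:close}, $0\le R\le|x|^{-4}$, and the eigenvalue bound. Let $\chi_k$ be a cut-off function supported in this annulus, with uniform scale-invariant bounds, that equals $1$ near the region bounded by $\Sigma_k$. The metric
\[
\bar g+\sum_k\chi_k\,(g^{(k)}-\bar g)
\]
is $C^3$-asymptotically flat of rate $1$ and violates Theorem \ref{thm:slow}. This proves the claim.

The theorem now follows from Proposition \ref{prop:far}, with $\varepsilon=\min\{\varepsilon_0,\varepsilon(\eta)\}$.
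\end{proof}

\section{Proof of Theorem \ref{thm:slow}}

It suffices to prove the assertion along a subsequence. We drop the index $k$ from $\Sigma_k$ and $\Omega_k$. Constants $C$ are independent of $k$, and $o(1)$ refers to $k\to\infty$.

We rescale lengths by $r_0^{-1}$ and let $s=r_0^{-q}$. The rescaled metric has the form
\[
g=\bar g+s\gamma_k,\qquad |\partial_I\gamma_k|\le C|x|^{-q-|I|}\quad\text{for }|I|\le3 .
\]
Its Christoffel symbols and its Einstein tensor satisfy
\begin{equation}\label{eq:sizes}
|\Gamma|\le Cs|x|^{-1-q},\qquad |G|\le Cs|x|^{-2-q},\qquad\text{and}\qquad 0\le R\le Cs^2|x|^{-2-2q}\ \text{ on }\Omega .
\end{equation}
After a rotation, $\Omega\subset\{|x|\ge1\}$, the point $x_0=-e_3$ lies on $\Sigma$, and $\bar\nu(x_0)=e_3$. In these units, $\lambda=2/H\to\infty$. The estimates \eqref{eq:basic} continue to hold, and the second one gains a factor $s$. The first one implies that $|x|\le C\lambda$ on $\Omega$. We have to show that
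\begin{equation}\label{eq:goal}
\int_\Sigma\big(|\hc|^2+R\big)=o(s^2)\qquad\text{and}\qquad\sup_\Sigma|\Ric(\nu,\cdot)|=o(s).
\end{equation}

Let $\theta=s+\|\hc\|_{L^2(\Sigma)}$, so that $\theta\to0$. We compare $\nu$ with a Euclidean dilation field by setting
\[
Y=e_3+\lambda^{-1}(x-x_0)\qquad\text{and}\qquad W=\nu-Y .
\]
Note that $|Y|\le C$ on $\Omega$. For $X$ tangent to $\Sigma$, the Cartesian components of $W$ satisfy
\begin{equation}\label{eq:dW}
dW(X)=\hc(X)-\Gamma(X,\nu).
\end{equation}

\begin{lemma}\label{lem:W}
For large $k$, the set $\Sigma\cap\bar B_r$ is connected for every $r\ge1$. Moreover,
\[
|x||\hc|\le C\theta\qquad\text{and}\qquad|W|\le C\theta\log(2|x|).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, each $x\in\Sigma$ is the center of an intrinsic disc of radius $c|x|$ that is a graph with uniform scale-invariant $C^2$ bounds. Since $H$ is constant, the Codazzi equation reads $\operatorname{div}\hc=\Ric(\nu,\cdot)|_{T\Sigma}$. This is an elliptic system for $\hc$. The interior $W^{1,4}$ estimate on these discs gives $|x||\hc|\le C\theta$.

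It follows that $|x||\bar h-\lambda^{-1}\bar g|\le C\theta$. At a critical point of $\frac12|x|^2$ on $\Sigma$, the Hessian is therefore
\[
\bar g-\bar g(x,\bar\nu)\,\bar h=\big(1\pm\lambda^{-1}|x|\big)\bar g+O(\theta).
\]
By Lemma \ref{lem:prelim}(1), there are no critical points with $\lambda/2\le|x|\le3\lambda/2$. Hence all critical points are non-degenerate local extrema. On a connected surface, a Morse function without saddles has connected sublevel sets. (A similar argument appears in \cite[Section 2]{CE}.)

By \eqref{eq:dW}, the oscillation of $W$ on each of the above discs is at most $C\theta$. By the Vitali covering lemma and \eqref{eq:basic}, the set $\Sigma\cap\bar B_r$ is covered by at most
\[
C\int_{\Sigma\cap B_{2r}}|x|^{-2}\le C\log(2r)
\]
such discs. Since this set is connected and $|W(x_0)|\le Cs$, the estimate for $W$ follows.
\end{proof}

We have $\nabla Y=\lambda^{-1}\mathrm{id}+\Gamma(\cdot,Y)$ and $\tr G=-R/2$. Since $G$ is divergence free and $\Omega$ lies in the chart,
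\begin{equation}\label{eq:poho}
-\int_\Sigma G(\nu,\nu)=-\int_\Sigma G(W,\nu)-\int_\Omega\langle G,\Gamma(\cdot,Y)\rangle+\frac1{2\lambda}\int_\Omega R .
\end{equation}
By \eqref{eq:basic}, \eqref{eq:sizes}, and Lemma \ref{lem:W}, the three terms on the right are $O(s\theta)$, $O(s^2)$, and $O(s^2/\lambda)$, respectively. For the last one we use that $q>1/2$. Now \eqref{eq:CY} gives $\theta^2\le Cs\theta$, so that
\begin{equation}\label{eq:theta}
\theta\le Cs .
\end{equation}

Next we pass to the limit. By Lemma \ref{lem:W}, $\nu\to e_3$ uniformly on $\Sigma\cap B_r$ for each $r$, and these sets are connected. Thus $\Sigma$ converges to the plane $\Pi=\{x_3=-1\}$, locally in $C^1$ and with multiplicity one, and $\Omega$ converges to $\mathbb H=\{x_3\le-1\}$. Using \eqref{eq:dW} and \eqref{eq:theta}, we may assume that
\begin{itemize}
\item $\gamma_k\to\gamma$ in $C^2_{\mathrm{loc}}(\R^3\setminus\{0\})$, where $\gamma\in C^{2,1}_{\mathrm{loc}}$;
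\item $s^{-1}W\to w$ locally uniformly, where $w:\Pi\to\R^3$ is locally Lipschitz and $|w|\le C\log(2|x|)$;
\item $s^{-1}\hc\to\ac$ weakly in $L^2_{\mathrm{loc}}$, where $\ac\in L^2(\Pi)$ is symmetric and trace-free.
\end{itemize}
Let $E$ and $\dot\Gamma$ be the linearizations at $\bar g$, in direction $\gamma$, of the Einstein tensor and of the Christoffel symbols. By \eqref{eq:sizes}, $E$ is also the limit of $s^{-1}\Ric$ on $\mathbb H$. With $\alpha,\beta\in\{1,2\}$, equation \eqref{eq:dW} becomes
\begin{equation}\label{eq:dw}
\partial_\alpha w^\beta=\ac_{\alpha\beta}-\dot\Gamma^\beta_{\alpha3},\qquad\partial_\alpha w^3=-\dot\Gamma^3_{\alpha3}.
\end{equation}

\begin{lemma}\label{lem:umb}
We have $\int_\Sigma(|\hc|^2+R)=o(s^2)$ and $\sum_i\mathcal I(F_i,F_i)=o(s^2)$. Moreover, $E_{3\alpha}=0$ on $\Pi$.
\end{lemma}

\begin{proof}
The contribution of $\{|x|\ge r\}$ to the first two integrals on the right of \eqref{eq:poho} is at most $Cs^2r^{-q}\log(2r)$. We may therefore pass to the limit in \eqref{eq:poho}. By Lemma \ref{lem:half},
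\[
-s^{-2}\int_\Sigma G(\nu,\nu)\longrightarrow-\int_\Pi E_{3j}w^j-\frac12\int_{\mathbb H}E_{ij}\,\partial_3\gamma_{ij}=\frac12\int_\Pi|\ac|^2 .
\]
Combining this with \eqref{eq:CY} and lower semicontinuity, we obtain
\[
\limsup_{k\to\infty}\, s^{-2}\Big(\frac13\sum_i\mathcal I(F_i,F_i)+\frac23\int_\Sigma|\hc|^2+\frac16\int_\Sigma R\Big)\le\frac12\liminf_{k\to\infty}\,s^{-2}\int_\Sigma|\hc|^2 .
\]
The right-hand side is finite by \eqref{eq:theta}, and the three terms on the left are non-negative. Hence they all tend to zero. In particular $\ac=0$, and the last assertion follows from Lemma \ref{lem:half}.
\end{proof}

\begin{lemma}\label{lem:normal}
We have $E_{33}=0$ on $\Pi$.
\end{lemma}

\begin{proof}
Fix $r>1$. In this proof, constants may depend on $r$. We first show that
\begin{equation}\label{eq:pP}
\Big|\int_\Sigma(p-P)\varphi\Big|\le o(s)\big(\|\nabla\varphi\|_{L^2}+\sup|\varphi|\big)
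\end{equation}
for all Lipschitz functions $\varphi$ supported in $\Sigma\cap B_r$.

Let $v_i=\varphi F_i-c_i$, where $c_i$ is the average of $\varphi F_i$ over $\Sigma$. Since $\area(\Sigma)\to\infty$, we have $|c_i|\le o(1)\sup|\varphi|$. Since $\int_\Sigma (p+|P|)\le C$,
\[
\mathcal I(v_i,v_i)\le C\big(\|\nabla\varphi\|_{L^2}+\sup|\varphi|\big)^2.
\]
The form $\mathcal I$ is non-negative on functions of mean zero. By the Cauchy--Schwarz inequality and Lemma \ref{lem:umb}, $|\mathcal I(F_i,v_i)|$ is bounded by the right-hand side of \eqref{eq:pP}. On the other hand, by \eqref{eq:p},
\[
\sum_i\mathcal I(F_i,v_i)=\int_\Sigma(p-P)\varphi+\sum_ic_i\int_\Sigma PF_i .
\]
Finally, $\int_\Sigma PF_i=\int_\Sigma(P-\frac12H^2)F_i=O(s)$. This proves \eqref{eq:pP}.

Since $P\to0$ locally uniformly, \eqref{eq:pP} shows that $p\to0$ in $L^1_{\mathrm{loc}}$. By small energy regularity for the harmonic maps $F$, the functions $p$ are locally uniformly bounded.

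Let $\chi\in C^\infty_c(B_r)$ and $J=\int_\Sigma\chi^2p^{-1}|\nabla p|^2$. By \eqref{eq:p},
\[
\int_\Sigma p\,\Delta\chi^2=J+\int_\Sigma\chi^2p\,(2K-P)+\int_\Sigma\chi^2p\,(P-p).
\]
By \eqref{eq:gauss}, we have $2K-P=O(s)$, so the second term on the right is $o(s)$. By \eqref{eq:pP} with $\varphi=\chi^2p$, the third term is at least $-o(s)(1+J^{1/2})$. Hence
\[
\int_\Sigma p\,\Delta\chi^2\ge-o(s).
\]
The functions $\Delta\chi^2=\tr_\Sigma\nabla^2\chi^2-H\nu(\chi^2)$ are uniformly Lipschitz on $\Sigma$ and have mean zero. Using \eqref{eq:pP} once more, we find
\[
-o(s)\le\int_\Sigma P\,\Delta\chi^2=\int_\Sigma\big(|\hc|^2+\Ric(\nu,\nu)\big)\Delta\chi^2=s\int_\Pi E_{33}\,\Delta_\Pi\chi^2+o(s).
\]
Since $\chi$ is arbitrary, $E_{33}$ is subharmonic on $\Pi$. A bounded subharmonic function on the plane is constant, and $E_{33}$ tends to zero at infinity.
\end{proof}

By Lemmas \ref{lem:umb} and \ref{lem:normal}, $s^{-1}\Ric(\nu,\cdot)\to0$ uniformly on $\Sigma\cap B_r$ for every $r$. Outside $B_r$, this quantity is bounded by $Cr^{-2-q}$. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:slow}. \qed

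\section{Proof of Proposition \ref{prop:far}}\label{sec:far}

The spheres in Proposition \ref{prop:far} are nearly round. We show that the first variation of area under translations cannot vanish on them. For $g=g_m+O(|x|^{-2})$, this is done by Lyapunov--Schmidt reduction in \cite{BE,CEfar,EKW}. The point here is a parity argument that makes the comparison with Schwarzschild uniform in the distance from the origin.

Let $S$ and $B$ be the unit sphere and the unit ball of $\R^3$, with coordinates $y$. Fix $c>0$ and let $D=\{|y|\le1+c\}$. For a metric $\hat g$ on $D$ and a small function $u$ on $S$, let $\Sigma_u=\partial\Omega_u$ be the radial graph of $1+u$. Set
\[
\mathcal A(\hat g,u)=\area_{\hat g}(\Sigma_u)-2\vol_{\hat g}(\Omega_u)
\]
and
\[
\mathcal E_i(\hat g,u)=\frac{\partial}{\partial z_i}\Big|_{z=0}\mathcal A(\hat g(\,\cdot+z),u)=\frac12\int_{\Sigma_u}\tr_{\Sigma_u}\partial_i\hat g-\int_{\Omega_u}\tr_{\hat g}\partial_i\hat g .
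\]
If $\Sigma_u$ has constant mean curvature $2$ with respect to $\hat g$, then $\mathcal E(\hat g,u)=0$.

We expand the scalar curvature as
\[
R(\bar g+\gamma)=R_1(\gamma)+R_2(\gamma)+O(\|\gamma\|_{C^2}^3),
\]
where $R_1(\gamma)=\partial_i\partial_j\gamma_{ij}-\bar\Delta\bar\tr\gamma$ and $R_2$ is quadratic. Two integrations by parts show that the linearization of $\mathcal A(\,\cdot\,,0)$ at $\bar g$ is
\begin{equation}\label{eq:L}
L(\gamma)=\frac12\int_S\tr_S\gamma-\int_B\bar\tr\gamma=-\frac14\int_B(1-|y|^2)R_1(\gamma).
\end{equation}

Let $\ell(\gamma)$ be the linearization of the mean curvature of $S$ with respect to the metric. Let $u_\gamma$ be the function on $S$ that is orthogonal to the linear functions and solves $(\Delta+2)u_\gamma=\ell(\gamma)$ modulo linear functions.

\begin{lemma}\label{lem:B}
There is a bounded quadratic map $\mathcal B$, from symmetric tensors of class $C^2(D)$ to $\R^3$, with the following properties.
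\begin{enumerate}
\item If $\|\gamma\|_{C^3}\le\kappa$ is small and $\|u-u_\gamma\|_{C^1}=O(\kappa^2)$, then
\[
\mathcal E(\bar g+\gamma,u)=-\frac12\int_By\,R(\bar g+\gamma)\,dy+\mathcal B(\gamma)+O(\kappa^3).
\]
\item The hypothesis on $u$ in \textup{(1)} holds if $u$ is small in $C^2$, $\int_Suy=0$, and $\Sigma_u$ has mean curvature $2$ with respect to $\bar g+\gamma$.
\item Let $\gamma^\pm(y)=\frac12(\gamma(y)\pm\gamma(-y))$. Then $\mathcal B(\gamma)=2\mathcal B(\gamma^+,\gamma^-)$, where we use the same letter for the associated symmetric bilinear map.
\end{enumerate}
\end{lemma}

\begin{proof}
The integrands of $\mathcal E_i$ are linear in $\partial_i\gamma$, with coefficients that are smooth functions of $\gamma$, $u$, and $\nabla u$. We have
\[
\partial_i\gamma((1+u)y)=\partial_i\gamma(y)+u\,y^j\partial_j\partial_i\gamma(y)+O(\kappa^3)
\]
and $\|u_\gamma\|_{C^1}\le C\|\gamma\|_{C^1}$. Hence $\mathcal E_i$ is the sum of $L(\partial_i\gamma)$, a term quadratic in $\gamma$ and bounded by $C\|\gamma\|_{C^2}^2$, and an error $O(\kappa^3)$. By \eqref{eq:L},
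\[
L(\partial_i\gamma)=-\frac12\int_By_iR_1(\gamma).
\]
Substituting $R_1=R-R_2+O(\kappa^3)$ defines $\mathcal B$ and proves (1).

In (2), the mean curvature equation has the form $(\Delta+2)u=\ell(\gamma)+N$, where
\[
|N|\le C(|u|+|\nabla u|+\kappa)(|u|+|\nabla u|+|\nabla^2u|+\kappa).
\]
The $W^{2,4}$ estimate on the complement of the linear functions gives first $\|u\|_{W^{2,4}}\le C\kappa$ and then $\|u-u_\gamma\|_{W^{2,4}}\le C\kappa^2$.

The construction is equivariant under $y\mapsto-y$, so $\mathcal B(\gamma^+-\gamma^-)=-\mathcal B(\gamma^++\gamma^-)$. This gives (3).
\end{proof}

The next lemma is a series form of a computation in \cite{BE}.

\begin{lemma}\label{lem:harm}
Let $\phi$ be harmonic near $D$, and let $\phi_l$ be the spherical harmonics of $\phi|_S$. Then
\[
\mathcal B_i(4\phi\bar g)=\frac{\partial}{\partial z_i}\Big|_{z=0}Q(\phi(\,\cdot+z)),\qquad\text{where}\quad Q(\phi)=-\sum_{l\ge2}\frac{4l(l-1)}{(l+2)(2l+3)}\int_S\phi_l^2 .
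\]
\end{lemma}

\begin{proof}
The metrics $(1+\sigma\phi)^4\bar g$ are scalar-flat. By the mean value property, $4\int_S\phi=12\int_B\phi$. Therefore
\[
\mathcal A((1+\sigma\phi)^4\bar g,\sigma u)=\frac{4\pi}3+\sigma^2\mathcal P(\phi,u)+O(\sigma^3),
\]
where
\[
\mathcal P(\phi,u)=\int_S\Big(\frac12|\nabla u|^2-u^2+4u(\partial_r\phi-\phi)+6\phi^2\Big)-30\int_B\phi^2 .
\]
This expansion may be differentiated with respect to translations of $\phi$. Since $\ell(4\phi\bar g)=4(\partial_r\phi-\phi)$, the function
\[
u_{4\phi\bar g}=-\sum_{l\neq1}\frac{4}{l+2}\,\phi_l
\]
is a critical point of $\mathcal P(\phi,\cdot)$. The critical value is
\[
\sum_{l\geq 0}\Big(6-\frac{30}{2l+3}-\frac{8(l-1)}{l+2}\Big)\int_S\phi_l^2=Q(\phi).
\]
The assertion follows from Lemma \ref{lem:B}(1) by comparing the coefficients of $\sigma^2$.
\end{proof}

\begin{lemma}\label{lem:rays}
Let $0<\rho<|\xi|$. Suppose that $f\ge0$ and $x^i\partial_if+2f\le0$ on $\{|x-\xi|\le\rho\}$. Then
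\[
\int_{|x-\xi|=\rho}f\,\bar g(\xi,\bar\nu)\le0 .
\]
\end{lemma}

\begin{proof}
We have $\bar g(\xi,\bar\nu)=\bar g(x,\bar\nu)-\rho$. Consider a ray from the origin in direction $\omega$ that meets the sphere at distances $r_1<r_2$, and let $d=(r_2-r_1)/2\le\rho$. At both points, the area element is $r_i^2(\rho/d)\,d\omega$. The integral therefore equals
\[
\int\Big(r_2^2f(r_2\omega)\,(r_2-\rho^2/d)-r_1^2f(r_1\omega)\,(r_1+\rho^2/d)\Big)d\omega .
\]
The integrand is non-positive, because $0\le r_2^2f(r_2\omega)\le r_1^2f(r_1\omega)$ and $r_2-\rho^2/d\le r_1+\rho^2/d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:far}]
We take $m=1$, $\varepsilon\le1$, $\eta\le1$, and $c=\eta/8$. Constants $C$ depend only on $\eta$. Suppose that there is a sequence $\Sigma_k$ as in the statement. By Lemma \ref{lem:prelim}, we have $\lambda=2/H\to\infty$, and we may assume that $\lambda^{-1}(\Sigma_k-\xi^0_k)\to S$ in $C^2$ for suitable points $\xi_k^0$. Since $\Sigma_k$ is outlying, $|\xi_k^0|\ge(1+\eta/2-o(1))\lambda$.

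For $\xi$ near $\xi_k^0$, let $\Lambda=g(\xi)^{-1/2}$ and
\[
\Phi_\xi(y)=\xi+\lambda\Lambda y-\tfrac12\lambda^2\,\Gamma|_\xi(\Lambda y,\Lambda y).
\]
Then $\lambda^{-1}(\Phi_\xi-\xi)=\mathrm{id}+O(|\xi|^{-1})$ in $C^2(D)$. Take $\xi=\xi_k^0+\lambda z$ with $z$ small. The surface $\Phi_\xi^{-1}(\Sigma_k)$ is a radial graph $\Sigma_u$ that converges to the unit sphere centered at $-z$. For that sphere, $\int_Suy$ is a negative multiple of $z$. By a degree argument, we can choose $z=o(1)$ such that $\int_Suy=0$. With this choice, $u\to0$ in $C^2$.

Let $r=|\xi|$, $e=\xi/r$, and $t=\lambda/r<1$. On $D$, both $|\xi+\lambda y|$ and $|\Phi_\xi(y)|$ are comparable to $r$. Write $\lambda^{-2}\Phi_\xi^*g=\bar g+\gamma$. By the choice of $\Phi_\xi$, the tensor $\gamma$ vanishes to first order at $y=0$. Let $\phi$ be the function $\frac12|\xi+\lambda y|^{-1}$ minus its first order Taylor polynomial at $y=0$, and let $\gamma_0=4\phi\bar g$. The chain rule and \eqref{eq:close} give, for $j=2,3$,
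\[
|\partial^j\gamma_0|\le C\frac{t^j}{r}\qquad\text{and}\qquad|\partial^j(\gamma-\gamma_0)|\le C\Big(\varepsilon+\frac1r\Big)\frac{t^j}{r}\qquad\text{on } D .
\]
In particular, $\|\gamma\|_{C^3}\le Ct^2/r$. The odd parts $\gamma^-$ and $\gamma_0^-$ vanish to second order at $y=0$. Their $C^2$ norms are thus controlled by the bounds for $j=3$. By Lemma \ref{lem:B}(3),
\begin{equation}\label{eq:Bdiff}
|\mathcal B(\gamma)-\mathcal B(\gamma_0)|\le C\Big(\varepsilon+\frac1r\Big)\frac{t^5}{r^2}.
\end{equation}

The Legendre expansion gives $\int_S\phi_l^2=\pi(2l+1)^{-1}\lambda^{2l}r^{-2l-2}$ for $l\ge2$. Affine functions do not contribute to $Q$. Translating $\phi$ by $\sigma e$ therefore amounts to replacing $r$ by $r+\sigma\lambda$, and Lemma \ref{lem:harm} gives
\begin{equation}\label{eq:BS}
e\cdot\mathcal B(\gamma_0)=\frac{\pi}{r^2}\sum_{l\ge2}\frac{4l(l-1)(2l+2)}{(l+2)(2l+1)(2l+3)}\,t^{2l+1}\ge\frac{t^5}{r^2}.
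\end{equation}

It remains to estimate the scalar curvature term. Let $\Psi(x)=\Phi_\xi(\lambda^{-1}(x-\xi))$. On the ball $\{|x-\xi|\le\lambda\}$, we have $\Psi(x)=x+O(1)$ and $d\Psi=\mathrm{id}+O(1/r)$. Thus
\[
x^i\partial_i(R\circ\Psi)=(x^i\partial_iR)\circ\Psi+O(|\partial R|\circ\Psi).
\]
By \eqref{eq:R}, the function $f=R\circ\Psi+C_0|x|^{-6}$ satisfies the hypothesis of Lemma \ref{lem:rays} on this ball when $k$ is large. We apply the lemma for all $\rho\le\lambda$ and integrate. Since $R(\bar g+\gamma)=\lambda^2R\circ\Phi_\xi$, we obtain
\begin{equation}\label{eq:Rterm}
\int_B(e\cdot y)\,R(\bar g+\gamma)\,dy\le-C_0\lambda^2\int_B\frac{e\cdot y}{|\xi+\lambda y|^6}\,dy\le CC_0\frac{\lambda^3}{r^7}=\frac{CC_0}{\lambda^2}\,\frac{t^5}{r^2}.
\end{equation}

Finally, $\mathcal E(\bar g+\gamma,u)=0$. We combine Lemma \ref{lem:B}(1) and (2), with $\kappa=Ct^2/r$, with \eqref{eq:Bdiff}, \eqref{eq:BS}, and \eqref{eq:Rterm}. After division by $t^5/r^2$, this gives
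\[
1\le C\varepsilon+\frac Cr+\frac{CC_0}{\lambda^2}.
\]
If $C\varepsilon\le1/2$, this is false for large $k$.
\end{proof}

\section{Proof of Theorem \ref{thm:example}}

Let $\tau\ne0$ be a smooth, trace-free, divergence-free symmetric tensor on $\R^3$ that is supported in $\{|y|<1/4\}$ and satisfies $\tau(-y)=\tau(y)$. For example, take the linearized Cotton--York tensor of a generic tensor supported in a small ball away from the origin, and add its reflection. Then $R_1(\tau)=0$ and $R_2(\tau)$ is even. The second variation formula for the total scalar curvature gives
\begin{equation}\label{eq:R2}
\int_{\R^3}R_2(\tau)=-b,\qquad\text{where}\quad b=\frac14\int_{\R^3}|\partial\tau|^2>0 .
\end{equation}

Let $N$ be large, $r_j=100^jN$, and $x_j=10\,r_je_1$. Constants below do not depend on $N$ or $j$. Consider
\[
\tilde g=\bar g+\sum_{j\ge1}r_j^{-1}\,\tau\Big(\frac{x-x_j}{r_j}\Big).
\]
Its scalar curvature $\tilde R$ is supported in the balls $\{|x-x_j|\le r_j\}$, where $|\partial_I\tilde R|\le C_Ir_j^{-4-|I|}$. Hence
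\[
\int_{\R^3}\frac{|\tilde R(x')|}{|x-x'|}\,dx'\le C\sum_{j\ge1}\frac1{r_j(r_j+|x|)}\le\frac{C}{N(N+|x|)} .
\]
The Green function of $\tilde g$ is bounded by $C|x-x'|^{-1}$. A Neumann series and Schauder estimates therefore yield a positive solution $v$ of $8\Delta_{\tilde g}v=\tilde Rv$ with
\[
|\partial_I(v-1)|\le C_IN^{-1}(N+|x|)^{-1-|I|}.
\]

The metric $g=v^4\tilde g$ is complete and scalar-flat, and $\partial_I(g-\bar g)=O(|x|^{-1-|I|})$ for all $I$. Since $\tilde g=\bar g$ near a divergent sequence of centered spheres, the mass of $g$ is
\[
m=-\frac1{16\pi}\int_{\R^3}\tilde R\,v\,d\vol_{\tilde g}=\frac{b+O(1/N)}{16\pi}\sum_{j\ge1}\frac1{r_j}>0 .
\]
We have $|g-\bar g|+|x||\partial g|\le C/N$. Thus all centered spheres are strictly mean convex, and there are no closed minimal surfaces.

Fix $j$ and let $s=1/r_j\le1/N$. In the coordinates $y=(x-x_j)/r_j$, we have $r_j^{-2}g=\bar g+\gamma$ on $\{|y|\le2\}$, where
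\[
\|\gamma-s\tau\|_{C^4}\le Cs/N .
\]
We use the reduction of \cite{BE}. Given $|z|\le1/4$, consider the radial graphs over the unit sphere centered at $z$ that enclose volume $4\pi/3$ and whose graph function is small in $C^{2,\alpha}$ and orthogonal to the linear functions. The second variation of area is coercive on this class. By the implicit function theorem, the class contains a unique area minimizer $\Sigma(z)$, which depends continuously on $z$. The tensor $\tau$ is trace-free and vanishes near the sphere, so the graph function of $\Sigma(z)$ is $O(s/N)$ in $C^{2,\alpha}$.

Let $\omega_z=1-|y-z|^2$. Expanding $\mathcal A$ to second order and using \eqref{eq:L}, we find
\[
\area(\Sigma(z))=4\pi-\frac14\int_{|y-z|<1}\omega_z\,R_1(\gamma)+\frac{s^2}2\int_{\R^3}|\tau|^2+O(s^2/N).
\]
Since $g$ is scalar-flat, $R_1(\gamma)=-s^2R_2(\tau)+O(s^2/N)$. By \eqref{eq:R2} and the evenness of $R_2(\tau)$,
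\[
\area(\Sigma(z))=\area(\Sigma(0))+\frac{b}{4}\,s^2|z|^2+O(s^2/N).
\]
If $N$ is large enough, this function of $z$ attains its minimum at an interior point $z_*$, for every $j$.

Every surface that is close to $\Sigma(z_*)$ and encloses the same volume belongs to the above class for some $z$ near $z_*$. Hence $\Sigma(z_*)$ locally minimizes area for its volume, and so it is a stable constant mean curvature sphere. In the original coordinates it is outlying, and its area is close to $4\pi r_j^2$. \qed

\appendix

\section{Surfaces that meet or enclose a compact set}

We state the two results used in the proof of Corollary \ref{cor:dich}. In both, $(M,g)$ is $C^2$-asymptotically flat of rate $q>1/2$ with integrable, non-negative scalar curvature.

\begin{theorem}[{A.~Carlotto, O.~Chodosh, and M.~Eichmair \cite[Theorem 1.10]{CCE}}]\label{thm:CCE}
Suppose that $(M,g)$ has horizon boundary and contains no properly embedded, flat, totally geodesic plane along which $R=0$. Given a compact subset of $M$, every connected, closed stable constant mean curvature surface of sufficiently large area is disjoint from it.
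\end{theorem}

\begin{theorem}[{Ch.~Nerz \cite{Nerz}; M.~Eichmair and T.~Koerber \cite[Theorem 9]{EK}}]\label{thm:EK}
Suppose that the mass of $(M,g)$ is positive. Then the complement of a compact set has a canonical foliation by stable constant mean curvature spheres. Every stable constant mean curvature sphere that encloses a sufficiently large compact set is a leaf of this foliation.
\end{theorem}

\section{An identity on the half-space}

Recall that $\mathbb H=\{x_3\le-1\}$ and $\Pi=\partial\mathbb H$. Greek indices range over $\{1,2\}$.

\begin{lemma}\label{lem:half}
Let $\gamma\in C^{2,1}_{\mathrm{loc}}(\mathbb H)$ be a symmetric tensor with $|\partial_I\gamma|\le C|x|^{-q-|I|}$ for $|I|\le2$, where $q>0$. Let $E$ be its linearized Einstein tensor. Let $w:\Pi\to\R^3$ be locally Lipschitz with $|w|\le C\log(2|x|)$, and let $\ac\in L^2(\Pi)$ be symmetric and trace-free. If \eqref{eq:dw} holds, then $E_{3\alpha}=\partial_\beta\ac_{\alpha\beta}$ on $\Pi$, and
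\[
-\int_\Pi E_{3j}w^j-\frac12\int_{\mathbb H}E_{ij}\,\partial_3\gamma_{ij}=\frac12\int_\Pi|\ac|^2 .
\]
\end{lemma}

\begin{proof}
Let $V_\alpha=\gamma_{3\alpha}$ and $V_3=\frac12\gamma_{33}$. The linearized second fundamental form of the horizontal planes is
\[
A_{\alpha\beta}=\tfrac12(\partial_3\gamma_{\alpha\beta}-\partial_\alpha V_\beta-\partial_\beta V_\alpha).
\]
Let $T=A-(\tr A)\,\mathrm{id}$. For symmetric $2\times2$ matrices, write $[X,Z]=X_{\alpha\beta}Z_{\alpha\beta}-\tr X\tr Z$. Thus $T_{\alpha\beta}Z_{\alpha\beta}=[A,Z]$ and $[Z,Z]=-2\det Z$. The Einstein tensor of a surface vanishes, so the linearized Codazzi and Riccati equations read
\[
E_{3\alpha}=\partial_\beta T_{\alpha\beta},\qquad E_{\alpha\beta}=-\partial_3T_{\alpha\beta}-\partial_\alpha\partial_\beta V_3+\delta_{\alpha\beta}\,\partial_\mu\partial_\mu V_3 .
\]

The tensor $\frac12(\partial_3\gamma_{ij}-\partial_iV_j-\partial_jV_i)$ has components $A_{\alpha\beta}$, $-\frac12\partial_\alpha V_3$, and $0$ in the positions $\alpha\beta$, $\alpha3$, and $33$. Since $E$ is divergence free,
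\begin{align*}
\tfrac12E_{ij}\partial_3\gamma_{ij}&=\partial_i(E_{ij}V_j)+E_{\alpha\beta}A_{\alpha\beta}-E_{3\alpha}\partial_\alpha V_3\\
&=\partial_i(E_{ij}V_j)-\tfrac12\partial_3[A,A]-\partial_\alpha(T_{\alpha\beta}\partial_\beta V_3).
\end{align*}
We integrate over $\mathbb H$. The fluxes are $O(|x|^{-2-2q})$, so there is no contribution from infinity. With $U=w+V$, the left-hand side of the asserted identity equals
\[
-\int_\Pi E_{3j}U_j+\frac12\int_\Pi[A,A].
\]

Equation \eqref{eq:dw} says that $U_3$ is constant and that $\partial_\alpha U_\beta=\ac_{\alpha\beta}-A_{\alpha\beta}$. The second relation gives $E_{3\alpha}=\partial_\beta T_{\alpha\beta}=\partial_\beta\ac_{\alpha\beta}$. Since $E$ is divergence free and $O(|x|^{-2-q})$, we have $\int_\Pi E_{33}=0$, so $U_3$ does not contribute. Integrating by parts on $\Pi$, we arrive at
\[
\int_\Pi\Big([A,\ac-A]+\frac12[A,A]\Big)=\frac12\int_\Pi\Big([\ac,\ac]-[\ac-A,\ac-A]\Big)=\frac12\int_\Pi|\ac|^2+\int_\Pi\det(\partial_\alpha U_\beta).
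\]
The last integral vanishes, since it is the integral of the Jacobian of a map of the plane whose gradient lies in $L^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} S.~Brendle and M.~Eichmair, \emph{Large outlying stable constant mean curvature spheres in initial data sets}, Invent. Math. \textbf{197} (2014), 663--682.

\bibitem{CCE} A.~Carlotto, O.~Chodosh, and M.~Eichmair, \emph{Effective versions of the positive mass theorem}, Invent. Math. \textbf{206} (2016), 975--1016.

\bibitem{CS} A.~Carlotto and R.~Schoen, \emph{Localizing solutions of the Einstein constraint equations}, Invent. Math. \textbf{205} (2016), 559--615.

\bibitem{CEfar} O.~Chodosh and M.~Eichmair, \emph{On far-outlying constant mean curvature spheres in asymptotically flat Riemannian $3$-manifolds}, J. Reine Angew. Math. \textbf{767} (2020), 161--191.

\bibitem{CE} O.~Chodosh and M.~Eichmair, \emph{Global uniqueness of large stable CMC spheres in asymptotically flat Riemannian three-manifolds}, Duke Math. J. \textbf{171} (2022), 1--31; arXiv:1703.02494.

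\bibitem{CY} D.~Christodoulou and S.-T.~Yau, \emph{Some remarks on the quasi-local mass}, Contemp. Math. \textbf{71} (1988), 9--14.

\bibitem{EK} M.~Eichmair and T.~Koerber, \emph{Foliations of asymptotically flat $3$-manifolds by stable constant mean curvature spheres}, J. Differential Geom. (2024); numbering as in arXiv:2201.12081.

\bibitem{EKW} M.~Eichmair and T.~Koerber, \emph{Large area-constrained Willmore surfaces in asymptotically Schwarzschild $3$-manifolds}, J. Differential Geom. (2024).

\bibitem{FM} M.~Fogagnolo and L.~Mazzieri, \emph{A sharp total mean curvature inequality in $\R^3$}, arXiv:2612.06586.

\bibitem{Huang} L.-H.~Huang, \emph{Foliations by stable spheres with constant mean curvature for isolated systems with general asymptotics}, Comm. Math. Phys. \textbf{300} (2010), 331--373.

\bibitem{HY} G.~Huisken and S.-T.~Yau, \emph{Definition of center of mass for isolated physical systems and unique foliations by stable spheres with constant mean curvature}, Invent. Math. \textbf{124} (1996), 281--311.

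\bibitem{LMS} T.~Lamm, J.~Metzger, and F.~Schulze, \emph{Foliations of asymptotically flat manifolds by surfaces of Willmore type}, Math. Ann. \textbf{350} (2011), 1--78.

\bibitem{LL} J.~Li and X.~Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212.

\bibitem{Ma} S.~Ma, \emph{Uniqueness of the foliation of constant mean curvature spheres in asymptotically flat $3$-manifolds}, Pacific J. Math. \textbf{252} (2011), 145--179.

\bibitem{MT} Y.~Mao and Z.~Tao, \emph{Localized initial data for Einstein equations}, arXiv:2210.09437.

\bibitem{Nerz} Ch.~Nerz, \emph{Foliations by stable spheres with constant mean curvature for isolated systems without asymptotic symmetry}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 1911--1946.

\bibitem{QT} J.~Qing and G.~Tian, \emph{On the uniqueness of the foliation of spheres of constant mean curvature in asymptotically flat $3$-manifolds}, J. Amer. Math. Soc. \textbf{20} (2007), 1091--1110.

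\bibitem{Schoen} R.~Schoen, \emph{The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation}, Comm. Pure Appl. Math. \textbf{41} (1988), 317--392.

\bibitem{SY} R.~Schoen and S.-T.~Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

\end{thebibliography}

\end{document}
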